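\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\bar}{\overline}
\renewcommand{\phi}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\mi}{{\mathcal M}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title[Partial Hodge metrics on Calabi-Yau moduli]
{The potential of the partial Hodge metric on moduli space of polarized
Calabi-Yau manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

The moduli space $\mi$ of polarized Calabi-Yau $n$-folds is a complex
orbifold, and much of its differential geometry can be read from the periods
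of the holomorphic $n$-form. The first example is the Weil-Petersson metric
$\omega_{WP}$, which by Tian~\cite{Tian} and Todorov~\cite{To} is the
curvature of the first Hodge bundle. Its curvature tensor was found by
Strominger~\cite{St} for threefolds, and a Hodge theoretic formula for all
$n$ was given by C.-L.~Wang~\cite{W2}.

That tensor has no sign. For this reason Lu~\cite{Lu1} introduced the Hodge
metric, which is K\"ahler and has nonpositive bisectional curvature. For
threefolds he expressed it by $\omega_{WP}$ and its Ricci form~\cite{Lu2}.
Lu and Sun~\cite{LS} then studied, for every $n\geq3$, the partial Hodge
metrics
\[
\omega_\mu=\mu\,\omega_{WP}+\Ric(\omega_{WP}),\qquad \mu>m+1,\quad m=\dim\mi .
\]
Their main result is the following formula, whose notations are explained in
\S\ref{s2}.

\begin{theorem}[{\cite[Theorem 1.1]{LS}}]\label{t1}
Let $\lambda=\mu-m-1>0$. Then $\omega_\mu$ is a K\"ahler metric, with
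curvature tensor
\begin{equation}\label{main}
\begin{split}
\widetilde R_{i\bar jk\bar l}={}&
\lambda(g_{i\bar j}g_{k\bar l}+g_{i\bar l}g_{k\bar j})
-(\lambda+1)F_{i\bar jk\bar l}\\
&+\big(F_{i\bar q\alpha\bar l}F_{p\bar jk\bar\beta}
+F_{\alpha\bar qk\bar l}F_{i\bar jp\bar\beta}\big)
g^{\alpha\bar\beta}g^{p\bar q}\\
&+\frac{\ip{D_kD_\alpha D_i\Omega}{D_lD_\beta D_j\Omega}}{\ip\Omega\Omega}
g^{\alpha\bar\beta}
+\frac{\ip{E_{k\alpha i}}{E_{l\beta j}}}{\ip\Omega\Omega}g^{\alpha\bar\beta}\\
&-h^{s\bar t}\,
\frac{\ip{E_{k\alpha i}}{D_\beta D_t\Omega}}{\ip\Omega\Omega}\,
\frac{\ip{D_\gamma D_s\Omega}{E_{l\tau j}}}{\ip\Omega\Omega}\,
g^{\alpha\bar\beta}g^{\gamma\bar\tau}.
\end{split}
\end{equation}
\end{theorem}

The principal application is to fourfolds.

\begin{theorem}[{\cite[Theorem 1.2]{LS}}]\label{t2}
Let $n=4$ and $\mu=m+2$. Then $\omega_\mu$ has nonpositive bisectional
curvature. Its holomorphic sectional curvature and its Ricci curvature are
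at most
\[
-\frac1{r+4}\leq-\frac1{m+4},\qquad r=\min(m,\dim H^{2,2}).
\]
Moreover, $\omega_\mu$ is a constant multiple of the Hodge metric.
\end{theorem}

The constant in~\cite{LS} is $-1/(m+4)$. The refinement with $r$ in place of
$m$ is due to Q.~Li~\cite{Li}.

The purpose of this paper is to give short proofs of these theorems. The
proof of~\eqref{main} in~\cite{LS}, the only one we know of, first derives
the Weil-Petersson curvature formula. It then differentiates the Ricci
tensor twice in general coordinates, in a long appendix. We do not
differentiate any curvature tensor. Instead we use that $\omega_\mu$ has the
potential
\[
-\lambda\log\ip\Omega\Omega-\log|\det(\text{Gram matrix of }F^{n-1})| .
\]
In a suitable frame the Gram matrix is a constant matrix plus a term of
second order. The first two terms of the logarithmic series then give the
Taylor polynomial~\eqref{taylor} of the potential, and~\eqref{main} is read
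off from it.

For the Hodge metric itself there is a later approach by Higgs bundles.
X.~Wang~\cite{XW} obtained the sign of the bisectional curvature from the
curvature of the Hodge bundles and the curvature formula for a subbundle.
Li~\cite{Li} obtained the constant in Theorem~\ref{t2} by adding Ness's
theorem on the moment map and a comparison of nilpotent orbits. None of
these tools is needed here, and neither is the Weil-Petersson curvature
formula. We use only the properties (H1)--(H3) of the period map listed in
\S\ref{s2}, and linear algebra.

\begin{rem}
Several ingredients are not new. The coordinates of \S\ref{s3} are Todorov's
flat coordinates~\cite{To}. Their use for the curvature of $\omega_{WP}$ is
mentioned in~\cite[\S3]{LS}; see also \cite{W2} and Liu-Yin~\cite{LY1}.
Lemma~\ref{l2} is the determinant of the well known isometry
$T\mi\cong\operatorname{Hom}(F^n,F^{n-1}/F^n)$ (cf.~\cite{LY2}), and Fang and
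Lu~\cite{FL} wrote the Hodge metric as a sum of Chern forms of Hodge bundles.
The estimates for fourfolds in \S\ref{s4} are matrix versions of those
in~\cite[\S4]{LS}. Our contribution is the expansion~\eqref{taylor}, which
replaces the tensor calculation, together with the short deductions from it.
\end{rem}

The same potential also settles the behavior at infinity when $m=1$.

\begin{theorem}\label{t3}
Let $m=1$ and $\mu>2$. Suppose that $\omega_\mu$ is complete at $0$ on a
holomorphic chart $\Delta^*$ of $\mi$. Then its Gauss curvature has a finite
negative limit at $0$. In particular, it is bounded near $0$.
\end{theorem}

For $n=3$ and $\mu=4$ the metric is the Hodge metric, so this contains
\cite[Theorem 1.4]{LS}. The extension to partial Hodge metrics is announced
in a footnote there. The finiteness theorem \cite[Theorem 1.3]{LS} is an
application of the Schwarz-Yau lemma, and we do not revisit it.

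\section{Preliminaries}\label{s2}

We work in a smooth uniformizing chart of $\mi$, over which the primitive
cohomology in degree $n\geq3$ is a fixed vector space $H$ with polarization
$Q$. At each point we have
\[
H=\bigoplus_qH^{n-q,q},\qquad \bar{H^{p,q}}=H^{q,p},\qquad
F^p=\bigoplus_{p'\geq p}H^{p',n-p'}.
\]
Define the indefinite Hermitian form
$\ip uv=(\sqrt{-1})^nQ(u,\bar v)$, which is written $(u,\bar v)$
in~\cite{LS}. The following facts are standard~\cite{Gr,Tian,To}.

\begin{itemize}
\item[(H1)] (Hodge-Riemann relations.) The spaces $H^{n-q,q}$ are mutually
orthogonal, and $(-1)^q\ip{\,}{\,}$ is positive definite on $H^{n-q,q}$. In
particular $Q(F^p,F^{n-p+1})=0$.
\item[(H2)] (Transversality.) Each $F^p$ is a holomorphic subbundle, and the
derivatives of its sections lie in $F^{p-1}$.
\item[(H3)] (Local Torelli.) $F^n$ is a line bundle. If $\Omega$ is a nowhere
zero holomorphic section of it, then $\Omega,\pa_1\Omega,\dots,\pa_m\Omega$ is
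a frame of $F^{n-1}$.
\end{itemize}

Indices run from $1$ to $m$ unless stated otherwise, and repeated indices are
summed. The matrices of $\omega_{WP}$ and $\omega_\mu$ are
\[
g_{i\bar j}=-\pa_i\bar\pa_j\log\ip\Omega\Omega,\qquad
h_{i\bar j}=\mu g_{i\bar j}-\pa_i\bar\pa_j\log\det g .
\]
We keep the convention of~\cite{LS} for the curvature:
\begin{equation}\label{curv}
\widetilde R_{i\bar jk\bar l}=\pa_k\bar\pa_lh_{i\bar j}
-h^{s\bar t}\,\pa_kh_{i\bar t}\,\bar\pa_lh_{s\bar j}.
\end{equation}
Thus the bisectional curvature of two unit vectors $X,Y$ is
$-\widetilde R(X,\bar X,Y,\bar Y)$.

Let $K_i=-\pa_i\log\ip\Omega\Omega$ and
$\Gamma_{ij}^p=g^{p\bar q}\pa_jg_{i\bar q}$. The covariant derivatives of
$\Omega$ are
\begin{align*}
D_i\Omega&=(\pa_i+K_i)\Omega,\\
D_jD_i\Omega&=(\pa_j+K_j)D_i\Omega-\Gamma^p_{ij}D_p\Omega,\\
T_{k\alpha i}&=(\pa_k+K_k)D_\alpha D_i\Omega
-\Gamma^p_{\alpha k}D_pD_i\Omega-\Gamma^p_{ik}D_\alpha D_p\Omega .
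\end{align*}
Denote by $D_kD_\alpha D_i\Omega$ the $H^{n-3,3}$ component of
$T_{k\alpha i}$, and put
\[
E_{k\alpha i}=T_{k\alpha i}-D_kD_\alpha D_i\Omega,\qquad
F_{i\bar jk\bar l}=\frac{\ip{D_kD_i\Omega}{D_lD_j\Omega}}{\ip\Omega\Omega}.
\]
The covariant derivatives are tensors, and they are multiplied by $u$ when
$\Omega$ is multiplied by a holomorphic unit $u$. Hence~\eqref{main} may be
checked at each point with any coordinates and any $\Omega$.

\section{Flat coordinates for Weil-Petersson metrics}\label{s3}

Fix a point $x_0$. At $x_0$ choose $e_0\in H^{n,0}$ with $\ip{e_0}{e_0}=1$,
and a basis $e_1,\dots,e_m$ of $H^{n-1,1}$ with
$\ip{e_i}{e_j}=-\delta_{ij}$. Normalize $\Omega$ by $\ip\Omega{e_0}=1$ and
set $z_i=-\ip\Omega{e_i}$. By (H3), the $z_i$ are holomorphic coordinates
centered at $x_0$. We have
\[
\Omega=e_0+z_ie_i+f(z),
\]
where $f$ is holomorphic with values in the fixed space
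$\bigoplus_{q\geq2}H^{n-q,q}(x_0)$. By (H2), the derivatives of $f$ of order
$k$ at $0$ lie in $F^{n-k}(x_0)$. Therefore $f=O(|z|^2)$, and
\[
a_{ij}:=\pa_i\pa_jf(0)\in H^{n-2,2},\qquad
c_{ijk}:=\pa_i\pa_j\pa_kf(0)\in H^{n-2,2}\oplus H^{n-3,3}.
\]
Since $\ip\Omega\Omega=1-|z|^2+\ip ff$, we get
\begin{equation}\label{wp}
-\log\ip\Omega\Omega=|z|^2+\tfrac12|z|^4-\ip ff+O(|z|^6).
\end{equation}

\begin{lemma}\label{l1}
At $x_0$ we have $\ip\Omega\Omega=1$, $g_{i\bar j}=\delta_{ij}$,
$D_jD_i\Omega=a_{ij}$ and $T_{k\alpha i}=c_{k\alpha i}$.
\end{lemma}

{\bf Proof.} The first two equalities follow from~\eqref{wp}. Apart from
$|z|^2$, every term in the power series of $-\log\ip\Omega\Omega$ has degree
at least two in $\bar z$. So $K_i$ and $\Gamma_{ij}^p$ belong to the ideal
generated by $\bar z_1,\dots,\bar z_m$. This ideal is stable under each
$\pa_k$. Modulo the ideal, the covariant derivatives of $\Omega$ are
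therefore its ordinary derivatives. \qed

\section{Curvature of partial Hodge metrics}\label{s4}

\begin{lemma}\label{l2}
Let $s_0,\dots,s_m$ be any local holomorphic frame of $F^{n-1}$. Then
$h_{i\bar j}=\pa_i\bar\pa_j\phi$, where
\[
\phi=-\lambda\log\ip\Omega\Omega
-\log\big|\det\big(\ip{s_a}{s_b}\big)_{0\leq a,b\leq m}\big| .
\]
\end{lemma}

{\bf Proof.} A change of frame adds a pluriharmonic function to $\phi$, so we
may use the frame in (H3). By the definition of $g$,
\[
\ip{\pa_i\Omega}{\pa_j\Omega}
-\frac{\ip{\pa_i\Omega}\Omega\ip\Omega{\pa_j\Omega}}{\ip\Omega\Omega}
=-\ip\Omega\Omega\,g_{i\bar j}.
\]
The left side is the Schur complement of the corner entry of the Gram matrix.
So the determinant is $(-1)^m\ip\Omega\Omega^{m+1}\det g$, and
$\phi=-\mu\log\ip\Omega\Omega-\log\det g$. \qed

\medskip
{\bf Proof of Theorem~\ref{t1}.} In the coordinates of \S\ref{s3}, take the
frame
\[
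s_0=\Omega-z_i\pa_i\Omega=e_0+f_0,\qquad s_i=\pa_i\Omega=e_i+f_i,
\]
where $f_i=\pa_if=O(|z|)$ and $f_0=f-z_if_i=-f+O(|z|^3)$. Its Gram matrix is
$\eta+P$, with $\eta=\operatorname{diag}(1,-1,\dots,-1)$ and
$P_{ab}=\ip{f_a}{f_b}$. Now
\[
-\log\det(I+\eta P)=-\tr(\eta P)+\tfrac12\tr(\eta P\eta P)+O(|z|^6).
\]
The entries of $P$ with an index $0$ are $O(|z|^3)$, so they may be dropped
from the second trace. Adding $\lambda$ times~\eqref{wp}, we obtain
\begin{equation}\label{taylor}
\begin{split}
\phi={}&\lambda\big(|z|^2+\tfrac12|z|^4\big)-(\lambda+1)\ip ff\\
&+\ip{f_\alpha}{f_\alpha}
+\tfrac12\ip{f_\alpha}{f_\beta}\ip{f_\beta}{f_\alpha}+O(|z|^5).
\end{split}
\end{equation}
The coefficients of bidegree $(1,1)$, $(2,1)$ and $(2,2)$ give, at $x_0$,
\begin{align}
h_{i\bar j}&=\lambda\delta_{ij}+\ip{a_{\alpha i}}{a_{\alpha j}},\label{h0}\\
\pa_kh_{i\bar j}&=\ip{c_{k\alpha i}}{a_{\alpha j}},\label{h1}\\
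\pa_k\bar\pa_lh_{i\bar j}&=
\lambda(\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj})
-(\lambda+1)\ip{a_{ik}}{a_{jl}}+\ip{c_{k\alpha i}}{c_{l\alpha j}}\label{h2}\\
&\quad+\ip{a_{\alpha i}}{a_{\beta l}}\ip{a_{\beta k}}{a_{\alpha j}}
+\ip{a_{\alpha k}}{a_{\beta l}}\ip{a_{\beta i}}{a_{\alpha j}}.\notag
\end{align}
By~\eqref{h0} and (H1), $h$ is positive definite. It is K\"ahler because it
has a potential. By Lemma~\ref{l1}, $\ip{a_{ik}}{a_{jl}}=F_{i\bar jk\bar l}$,
and
\[
c_{k\alpha i}=E_{k\alpha i}+D_kD_\alpha D_i\Omega
\]
is the orthogonal splitting into $H^{n-2,2}$ and $H^{n-3,3}$. Thus~\eqref{h2}
is the sum of the first three lines of~\eqref{main}. Only $E_{k\alpha i}$
contributes to~\eqref{h1}, so the second term of~\eqref{curv} is the last
line of~\eqref{main}. \qed

\medskip
We turn to fourfolds. For a matrix $M$ we write $\|M\|^2=\tr(MM^*)$.

\medskip
{\bf Proof of the curvature bounds in Theorem~\ref{t2}.} Here $\lambda=1$.
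Choose a real orthonormal basis of $H^{2,2}$ at $x_0$, so that
$\ip uv=v^*u$ and $Q(u,v)=v^Tu$ on this space. For tangent vectors
$X,Y\in\C^m$, let $A$ and $B$ be the matrices whose $\alpha$-th columns are
$X^ia_{i\alpha}$ and $Y^ka_{k\alpha}$. Note that $AY=BX$.

We first compute the $H^{1,3}$ term of~\eqref{main}. Since $Q(F^3,F^2)=0$,
the function $Q(\pa_\beta\Omega,\pa_\alpha\pa_i\Omega)$ vanishes identically.
Applying $\pa_k$ at $x_0$ gives
\begin{equation}\label{yuk}
Q(e_\beta,X^iY^kc_{k\alpha i})=-(B^TA)_{\beta\alpha}.
\end{equation}
The $\bar e_\beta$ form an orthonormal basis of $H^{1,3}$ for
$-\ip{\,}{\,}$, so that term equals $-\|B^TA\|^2$. Formula~\eqref{main} now
reads
\begin{equation}\label{bis}
\begin{split}
\widetilde R(X,\bar X,Y,\bar Y)={}&|Y^*X|^2
+\big(|X|^2|Y|^2-2|AY|^2+\|B^*A\|^2\big)\\
&+\big(\|AB^*\|^2-\|B^TA\|^2\big)+\mathcal E,
\end{split}
\end{equation}
where $\mathcal E$ is the sum of the two terms containing $E$.

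The first bracket is $\|B^*A-XY^*\|^2$, because $AY=BX$.

The second bracket is nonnegative. Indeed, the left side of~\eqref{yuk} is
symmetric in $X$ and $Y$, so $B^TA=A^TB$. With $U=AB^*$, the Cauchy-Schwarz
inequality gives
\[
\|B^TA\|^2=\tr\big(B^TA\,(A^TB)^*\big)=\tr(U\bar U)\leq\|U\|^2.
\]

Finally, $\mathcal E\geq0$. Let $\epsilon_s$ be the standard basis of $\C^m$,
and let $A_s$ and $E$ be the matrices with $\alpha$-th columns $a_{s\alpha}$
and $X^iY^kE_{k\alpha i}$. By~\eqref{h0}, the vectors $(\epsilon_s,A_s)$ have
Gram matrix $h_{s\bar t}$. Hence
\[
\mathcal E=\|E\|^2-h^{s\bar t}\tr(EA_t^*)\tr(A_sE^*)
\]
is the squared distance from $(0,E)$ to their span.

We conclude that
\begin{equation}\label{sq}
\widetilde R(X,\bar X,Y,\bar Y)\geq|Y^*X|^2+\|B^*A-XY^*\|^2\geq0,
\end{equation}
which is the assertion on the bisectional curvature.

Now let $Y=X$ with $|X|=1$, and put $S=A^*A-XX^*$. By~\eqref{h0},
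$h(X,\bar X)=2+\tr S$. The Hermitian matrix $S$ is nonpositive on $\ker A$,
which has codimension at most $r$. So $S$ has at most $r$ positive
eigenvalues, and $\tr S\leq\sqrt r\,\|S\|$. By Cauchy-Schwarz and~\eqref{sq},
\[
h(X,\bar X)^2\leq\big(2+\sqrt r\,\|S\|\big)^2\leq(4+r)\big(1+\|S\|^2\big)
\leq(4+r)\,\widetilde R(X,\bar X,X,\bar X).
\]
This is the bound on the holomorphic sectional curvature. The Ricci curvature
of an $h$-unit vector is its holomorphic sectional curvature plus $m-1$
bisectional curvatures, so it obeys the same bound. \qed

\section{Identification of Hodge metrics}\label{s5}

Let $H^+$ and $H^-$ be the sums of the $H^{n-q,q}$ with $q$ even and with $q$
odd. By (H1), $H^-$ is a maximal negative subspace of $H$, and $H^+$ is its
orthogonal complement. The symmetric space $G/K$ of the real isometry group
$G$ of $Q$ is the $G$-orbit of $H^-$. A tangent vector to it is a linear map
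$H^-\to H^+$, and the standard invariant metric is the Hilbert-Schmidt norm
with respect to $-\ip{\,}{\,}$ and $\ip{\,}{\,}$.

The Hodge metric $\|\cdot\|_H$ is, up to normalization, the pullback of this
metric by $x\mapsto H^-(x)$; see~\cite{Lu1,LS}. Explicitly, a real tangent
vector $\xi$ at $x_0$ defines the map
\[
L_\xi:H^-\to H^+,\qquad
L_\xi\big(s(x_0)\big)=\text{the $H^+$ component of }\pa_\xi s,
\]
where $s$ is any smooth section of $H^-$, and $\|\xi\|_H=\|L_\xi\|$.

The next proposition completes the proof of Theorem~\ref{t2}. We include
Lu's case $n=3$ from~\cite{Lu2}, since it needs only one more line.

\begin{prop}\label{p1}
Let $\xi=X+\bar X$, with $X$ of type $(1,0)$. If $n=4$ and $\mu=m+2$, then
$\|\xi\|_H^2=2h(X,\bar X)$. If $n=3$ and $\mu=m+3$, then
$\|\xi\|_H^2=h(X,\bar X)$.
\end{prop}

{\bf Proof.} The vector $D_\alpha\Omega$ lies in $F^{n-1}$ and is orthogonal
to $\Omega$, so it is a section of $H^{n-1,1}$. By~\eqref{wp},
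\[
D_\alpha\Omega=e_\alpha+\bar z_\alpha e_0+z_ia_{i\alpha}+O(|z|^2).
\]
Hence $L_\xi e_\alpha=\bar{X^\alpha}e_0+X^ia_{i\alpha}$. Thus $H^{n-1,1}$
contributes $|X|^2+\|A\|^2$ to $\|L_\xi\|^2$, where
$\|A\|^2=\ip{X^ia_{i\alpha}}{X^ja_{j\alpha}}$.

If $n=4$, the rest of $H^-$ is $H^{1,3}=\bar{H^{3,1}}$. It contributes the
same amount, since $L_\xi$ commutes with complex conjugation. If $n=3$, the
rest is spanned by $\bar e_0$. The section $\bar\Omega$ gives
$L_\xi\bar e_0=\bar{X^ie_i}$, which contributes $|X|^2$. In both cases the
claim follows from~\eqref{h0}, which says that
$h(X,\bar X)=\lambda|X|^2+\|A\|^2$. \qed

\section{Curvature at infinity in dimension 1}\label{s6}

We use the monodromy theorem and the nilpotent orbit theorem
\cite[(4.5), (4.9)]{Sch} in the following form. After a finite base change,
the monodromy on $\Delta^*$ is $e^N$, where $N$ is real, nilpotent and skew
with respect to $Q$. Write the coordinate of $\Delta^*$ as
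$w=e^{2\pi\sqrt{-1}\tau}$, with $\tau=x+\sqrt{-1}\,y$. Then the flag
$e^{-\tau N}F^\bullet(\tau)$ is a holomorphic function of $w$ and extends
holomorphically to $w=0$. If $F^\bullet_\infty$ is its value at $0$, then
$e^{\tau N}F_\infty^\bullet$ is a Hodge filtration polarized by $Q$ for all
large $y$.

The argument below is the one that C.-L.~Wang~\cite{W1} applied to $F^n$. By
Lemma~\ref{l2}, we only have to apply it to $F^{n-1}$ as well.

\medskip
{\bf Proof of Theorem~\ref{t3}.} For $\nu=0,1$, the bundle $F^{n-\nu}$ has a
frame $e^{\tau N}u_a(w)$, where the $u_a$ are holomorphic and linearly
independent near $w=0$. Its Gram determinant
\[
\mathcal G_\nu=\det\big(\ip{e^{2\sqrt{-1}\,yN}u_a(w)}{u_b(w)}\big)
\]
is a polynomial in $y$ whose coefficients are real analytic in $w$ near $0$.
Setting $w=0$ in the coefficients gives a polynomial $P_\nu(y)$. It is not
zero, since by (H1) the form $\ip{\,}{\,}$ is nondegenerate on
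$e^{\tau N}F^{n-\nu}_\infty$ for large $y$. As $|w|=e^{-2\pi y}$, we have
$\mathcal G_\nu=P_\nu(y)+O(e^{-y})$. So the potential of Lemma~\ref{l2} is
\[
\phi=-\lambda\log|P_0(y)|-\log|P_1(y)|+O(e^{-y}).
\]
These error estimates also hold for every derivative in $x$ and $y$.

Put $d=\lambda\deg P_0+\deg P_1$ and $h=\pa_\tau\bar\pa_\tau\phi$. If $d=0$,
both polynomials are constant and $h=O(e^{-y})$. Vertical rays then have
finite length, contrary to completeness. Hence $d>0$, and
\[
h=\frac d{4y^2}(1+\varepsilon),
\]
where $\varepsilon$ and its first two derivatives are $O(y^{-1})$,
$O(y^{-2})$ and $O(y^{-3})$, respectively. It follows that
$\pa_\tau\bar\pa_\tau\log h=\frac12y^{-2}+O(y^{-3})$. The Gauss curvature, in
the normalization~\eqref{curv}, is therefore
\[
-h^{-1}\pa_\tau\bar\pa_\tau\log h=-\frac2d+O(y^{-1}),
\]
uniformly in $x$. \qed

\end{document}
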